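\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand\bu{\mathbf{u}}
\newcommand\br{\mathbf{r}}
\newcommand\bw{\mathbf{w}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bz{\mathbf{z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\ee{\varepsilon}
\newcommand\hlambda{\widehat{\lambda}}
\newcommand\homega{\widehat{\omega}}
\newcommand\GrO{\mathcal{O}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\psc}[2]{\langle#1,#2\rangle}
\newcommand{\tN}{{}^{t}\!N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\cont}{cont}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
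\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Nota}{Notation}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\title{A short computation of the exponents of numbers of Sturmian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Po\"els's theorem on the exponents $\omega_2$, $\homega_2$, $\lambda_2$, $\hlambda_2$ of numbers of Sturmian type. The cross product of the fixed-point polynomials of two $2\times 2$ matrices represents their commutator. Along a Sturmian sequence of matrices, this provides the approximations to $(1,\xi,\xi^2)$ for both the linear form problem and the simultaneous problem. The upper bounds follow by showing that certain integer scalar products vanish. The proof needs no parametric geometry of numbers, and the only result it quotes is Jarn\'ik's identity.
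\end{abstract}

{\footnotesize
\textbf{MSC~2020}: 11J13 (Primary), 11J82 (Secondary).

\textbf{Keywords}: exponents of Diophantine approximation, Sturmian sequence, commutator.
}

\section{Introduction}

Let $\xi$ be a real number such that $1,\xi,\xi^2$ are linearly independent over $\QQ$. We consider two dual systems of inequalities, in which the unknown is a non-zero point $(x_0,x_1,x_2)\in\ZZ^3$.

\medskip
\textbf{Problem $E_{\omega,X}$:}\quad $|x_0+x_1\xi+x_2\xi^2|\leq X^{-\omega}$ \ and \ $\max(|x_1|,|x_2|)\leq X$.

\medskip
\textbf{Problem $E'_{\lambda,X}$:}\quad $\max(|x_0\xi-x_1|,|x_0\xi^2-x_2|)\leq X^{-\lambda}$ \ and \ $|x_0|\leq X$.

\medskip
The exponent $\omega_2(\xi)$ is the supremum of the $\omega$ for which $E_{\omega,X}$ is solvable for an unbounded set of $X$. Asking for solvability for all large $X$ defines $\homega_2(\xi)$. The exponents $\lambda_2(\xi)$ and $\hlambda_2(\xi)$ are attached to $E'_{\lambda,X}$ in the same way. By a theorem of Jarn\'ik \cite[Theorem~1]{Ja}, every such $\xi$ satisfies
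\begin{equation}
\label{eq:Jarnik}
    \hlambda_2(\xi)=1-\frac{1}{\homega_2(\xi)}.
\end{equation}

Davenport and Schmidt \cite{DS} showed that $\hlambda_2(\xi)\leq 1/\gamma$, where $\gamma$ is the golden ratio, and Roy \cite{Roy03} found that Fibonacci continued fractions attain this bound. His example was extended in two directions. Bugeaud and Laurent \cite{BL} computed the exponents of all characteristic Sturmian continued fractions. Roy \cite{Roy07} used Fibonacci sequences of integer matrices with growing determinants to prove that the values of $\hlambda_2$ are dense in $[1/2,1/\gamma]$. The numbers of \textsl{Sturmian type}, introduced by Po\"els \cite{Po20}, combine these two extensions. The formulas for their exponents involve a parameter $\delta$, which measures the growth of the determinants, and the following quantity.

\medskip
\noindent\textbf{Definition.} For a bounded sequence $\underline{s}=(s_k)_k$ of positive integers, put
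\[
    \sigma=\sigma(\underline{s})=\frac{1}{\limsup_{k\to\infty}[s_{k+1};s_k,\dots,s_1]}.
\]

Our purpose is to give a simple proof of the main theorem of \cite{Po20}.

\begin{Thm}[Po\"els]
\label{thm:main}
Let $\underline{s}$ be a bounded sequence of positive integers and let $\sigma=\sigma(\underline{s})$. The interval $[0,\frac{\sigma}{1+\sigma}]$ has a dense subset $\Delta_{\underline{s}}$, containing $0$, such that to every $\delta\in\Delta_{\underline{s}}$ corresponds a real number $\xi$ with
\begin{equation}
\label{eq:main}
\begin{aligned}
    &\omega_2(\xi)=\frac{2-\delta}{\sigma}+1-\delta,
    &&\homega_2(\xi)=1+(1-\delta)(1+\sigma),\\
    &\hlambda_2(\xi)=\frac{(1-\delta)(1+\sigma)}{1+(1-\delta)(1+\sigma)},\qquad
    &&1-\delta\leq\lambda_2(\xi)\leq\max\Big(1-\delta,\frac{1}{1-\delta+\sigma}\Big).
\end{aligned}
\end{equation}
The number $h(\sigma)=\frac{\sigma}{2}+1-\sqrt{(\frac{\sigma}{2})^2+1}$ is at most $\frac{\sigma}{1+\sigma}$, and $\lambda_2(\xi)=1-\delta$ whenever $\delta\leq h(\sigma)$.
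\end{Thm}

As in \cite{Po20}, we obtain \eqref{eq:main} for every number of Sturmian type (Theorem~\ref{thm:exponents}). The original proof symmetrizes products of matrices by means of an auxiliary matrix $N$ and derives a series of recurrences for the resulting points. It then builds a $3$-system, in the sense of Schmidt and Summerer \cite{SS09,SS13}, and compares it with the successive minima of a family of convex bodies. In a second paper \cite{Po22}, Po\"els treats unbounded sequences $\underline{s}$, unbounded contents and further exponents, again through parametric geometry of numbers. We do not consider those extensions.

Here is the plan of our proof. A matrix $M$ has a fixed-point polynomial of degree at most $2$, which we view as a point $U(M)$ of $\RR^3$. A Sturmian recurrence can be run one multiplication at a time, each step replacing a pair $\{A,B\}$ by $\{A,AB\}$. To each pair we attach
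\[
    U(A),\qquad U(B)\qquad\text{and}\qquad \by=U(A)\wedge U(B).
\]
The point $\by$ represents the commutator $AB-BA$, which each step multiplies by $\pm A$ (Section~\ref{sec:commutators}). Its norm, determinant and content are therefore immediate (Section~\ref{sec:growth}), and the points $\by$ converge projectively to some $(1,\xi,\xi^2)$ (Section~\ref{sec:construction}). A very good solution of $E_{\omega,X}$ has to be orthogonal to a suitable $\by$, and a very good solution of $E'_{\lambda,X}$ has to be orthogonal to a suitable pair $U(A)$, $U(B)$. This gives the exponents (Section~\ref{sec:exponents}). One family of examples covers both $\delta=0$ and the density statement (Sections~\ref{sec:examples} and~\ref{sec:proof}). Remark~\ref{rem:compare} and Section~\ref{sec:parametric} serve only to match our statements with those of \cite{Po20}.

Several ingredients come from earlier work. Fixed-point polynomials were used in \cite[\S 6]{BL} for continued fractions and in \cite{Po22} for general matrices. The notation $U$ is taken from \cite[\S\S 1, 3]{Po22}, where one also finds a recurrence for the commutators and the fact that their invertibility amounts to the existence of $N$. Our Propositions~\ref{prop:limit} and~\ref{prop:best} adapt the arguments of Roy \cite[Propositions~6.1 and~7.1]{Roy07} for $\homega_2$ in the Fibonacci case. The simplification comes from taking $U(A)\wedge U(B)$ as the definition of $\by$, so that two identities replace the recurrences, from a short proof of the existence of $\delta$, and from the direct treatment of $\omega_2$ and $\lambda_2$.

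\section{Notations}

The bounded sequence $\underline{s}$ is fixed throughout. Put $q_0=1$, $q_1=s_1$ and $q_{k+1}=s_{k+1}q_k+q_{k-1}$. Then $q_{k+1}/q_k=[s_{k+1};s_k,\dots,s_1]$, so that
\begin{equation}
\label{eq:sigma}
    \sigma=\liminf_{k\to\infty} q_k/q_{k+1}>0.
\end{equation}
Constants implied by $\ll$, $\gg$, $\asymp$ and $\GrO$ may depend on $\underline{s}$ and on the sequence of matrices under study.

We equip $\RR^3$ with its Euclidean norm, scalar product and cross product. The norm of a matrix is the largest absolute value of its entries. A point $\by=(y_0,y_1,y_2)$ is also regarded as a symmetric matrix, and we use the matrix $J$ below:
\[
    \by=\begin{pmatrix} y_0&y_1\\ y_1&y_2\end{pmatrix},\qquad
    J=\begin{pmatrix} 0&1\\ -1&0\end{pmatrix},\qquad
    \by J=\begin{pmatrix} -y_1&y_0\\ -y_2&y_1\end{pmatrix}.
\]
The \textsl{content} $\cont(\cdot)$ of a non-zero integer point or matrix is the gcd of its entries. Note that
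\begin{equation}
\label{eq:content}
    |t|\geq 1/\cont(\by)\quad\text{if $\by$ and $t\by$ are non-zero integer points.}
\end{equation}
If $\bu$ is a unit vector, splitting $\by$ along $\RR\bu$ and $\bu^\perp$ gives
\begin{equation}
\label{eq:scalar}
    |\psc{\bx}{\by}|\leq|\psc{\bx}{\bu}|\,\norm{\by}+\norm{\bx}\,\norm{\by\wedge\bu}\qquad(\bx,\by\in\RR^3).
\end{equation}
When $\bu$ is proportional to $(1,\xi,\xi^2)$, let $D(X)$ be the minimum of $|\psc{\bx}{\bu}|$ over the $\bx\in\ZZ^3$ with $0<\norm{\bx}\leq X$. The definitions of the exponents then read
\[
    \omega_2(\xi)=\limsup_{X\to\infty}\frac{-\log D(X)}{\log X},\quad
    \homega_2(\xi)=\liminf_{X\to\infty}\frac{-\log D(X)}{\log X},\quad
    \lambda_2(\xi)=\limsup_{\substack{\bx\in\ZZ^3\\ \norm{\bx}\to\infty}}\frac{-\log\norm{\bx\wedge\bu}}{\log\norm{\bx}}.
\]

\section{Sturmian sequences and commutators}
\label{sec:commutators}

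This section contains all the algebra that we need. Set
\[
    U(M)=(-c,\;a-d,\;b)\qquad\text{for}\quad M=\begin{pmatrix} a&b\\ c&d\end{pmatrix}.
\]
The following identities are a form of the classical relation between the cross product and the bracket of $\mathfrak{sl}_2$.

\begin{Lem}
\label{lem:identities}
Let $A,B$ be $2\times2$ matrices and let $\by=U(A)\wedge U(B)$. Then
\[
    \by J=AB-BA\qquad\text{and}\qquad \det\big(U(A),U(B),U(AB)\big)=\det(\by).
\]
\end{Lem}

\begin{proof}
Let $C=AB-BA$. If $a,b,c,d$ and $a',b',c',d'$ are the entries of $A$ and $B$, then
\[
    \by=\big((a-d)b'-(a'-d')b,\ \ cb'-c'b,\ \ (a-d)c'-(a'-d')c\big),
\]
and comparing entries gives $\by J=C$. Next, $\psc{U(M)}{\by}=-\Tr(M\by J)$ for every $M$, so the $3\times3$ determinant equals $-\Tr(ABC)$. Finally $2\Tr(ABC)=\Tr(C^2)$ by cyclicity of the trace, and $\Tr(C^2)=-2\det(C)=-2\det(\by)$ because $\Tr(C)=0$.
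\end{proof}

\begin{Def}
A \textsl{Sturmian sequence} is a sequence $(\bw_k)_{k\geq0}$ of $2\times 2$ integer matrices with non-zero determinant such that $\bw_{k+1}=\bw_k^{s_{k+1}}\bw_{k-1}$ for $k\geq1$. Number the pairs $(k,l)$ with $k\geq1$ and $0\leq l<s_{k+1}$ by $i=0,1,2,\dots$ in lexicographic order, and put
\[
    A_i=\bw_k,\qquad B_i=\bw_k^{l}\bw_{k-1},\qquad \by_i=U(A_i)\wedge U(B_i)\in\ZZ^3.
\]
Whenever $i$ appears together with $k$ or $l$, it is the number of the pair $(k,l)$.
\end{Def}

The pair $(A_{i+1},B_{i+1})$ is $(A_i,A_iB_i)$ if $l+1<s_{k+1}$, and it is $(A_iB_i,A_i)$ otherwise. In both cases
\begin{equation}
\label{eq:step}
    \{A_{i+1},B_{i+1}\}=\{A_i,A_iB_i\}.
\end{equation}

\begin{Prop}
\label{prop:algebra}
Let $M_i=A_{i-1}\cdots A_0$, with $M_0$ the identity. For each $i\geq0$ we have
\begin{gather}
\label{eq:prefix}
    \{A_iB_i,\,B_iA_i\}=\{M_i\bw_1\bw_0,\,M_i\bw_0\bw_1\},\qquad \by_iJ=\pm M_i(\bw_1\bw_0-\bw_0\bw_1),\\
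\label{eq:wedge}
    \by_i\wedge\by_{i+1}=\pm\det(\by_i)\,U(A_i),\qquad \psc{U(B_i)}{\by_{i+1}}=\pm\det(\by_i).
\end{gather}
\end{Prop}

\begin{proof}
By \eqref{eq:step}, the two products of $A_{i+1}$ and $B_{i+1}$ are $A_i(A_iB_i)$ and $A_i(B_iA_i)$. Thus \eqref{eq:prefix} follows from an induction and Lemma~\ref{lem:identities}. By \eqref{eq:step} again, $\by_{i+1}=\pm U(A_i)\wedge U(A_iB_i)$. Thus \eqref{eq:wedge} follows from the same lemma and the formula $(\bx\wedge\by)\wedge(\bx\wedge\bz)=\det(\bx,\by,\bz)\,\bx$.
\end{proof}

\section{Growth of regular Sturmian sequences}
\label{sec:growth}

We now state our hypotheses on the matrices, define $\delta$ and estimate the points $\by_i$.

\begin{Def}
A Sturmian sequence is \textsl{regular} if
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} the matrix $\bw_1\bw_0-\bw_0\bw_1$ has non-zero determinant;
\item\label{H2} $\norm{\bw_k}\to\infty$, and $\norm{\bw_k^l\bw_{k-1}}\asymp\norm{\bw_k}^l\norm{\bw_{k-1}}$ for $k\geq1$ and $1\leq l\leq s_{k+1}$;
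\item\label{H3} the content of $\bw_k^l\bw_{k-1}$ is bounded for $k\geq1$ and $1\leq l\leq s_{k+1}$.
\end{enumerate}
\end{Def}

\begin{Lem}
\label{lem:growth}
If a real sequence satisfies $v_{k+1}=s_{k+1}v_k+v_{k-1}+\GrO(1)$, then $v_k=\alpha q_k+\GrO(1)$ for some $\alpha\in\RR$.
\end{Lem}

\begin{proof}
Since $q_{k+2}\geq2q_k$, we have $\sum_{j\leq k}q_j\ll q_k$ and $\sum_{j\geq k}1/q_j\ll1/q_k$. The numbers $e_k=v_{k+1}q_k-v_kq_{k+1}$ satisfy $e_k=-e_{k-1}+\GrO(q_k)$, hence $e_k=\GrO(q_k)$. This means that $v_{k+1}/q_{k+1}-v_k/q_k=\GrO(1/q_{k+1})$. So $v_k/q_k$ has a limit $\alpha$, from which it differs by $\GrO(1/q_k)$.
\end{proof}

\begin{Nota}
Let $(\bw_k)_k$ be regular. By \ref{H2}, the lemma applies to $\log\norm{\bw_k}$, with $\alpha>0$. It also applies to $\log|\det(\bw_k)|\geq0$. Writing $W_k=e^{\alpha q_k}$, we obtain a unique $\delta\geq0$ such that
\[
    \norm{\bw_k}\asymp W_k\qquad\text{and}\qquad|\det(\bw_k)|\asymp W_k^{\delta}.
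\]
Put $Y_i=W_k^{l+1}W_{k-1}$. As $W_{k+1}=W_k^{s_{k+1}}W_{k-1}$, we have
\begin{equation}
\label{eq:Y}
    Y_{i+1}=W_kY_i\qquad\text{and}\qquad e^\alpha\leq W_k\leq Y_i\leq W_{k+1}.
\end{equation}
\end{Nota}

\begin{Prop}
\label{prop:sizes}
We have $\norm{A_i}\asymp W_k$, $\norm{B_i}\asymp Y_i/W_k$, $\norm{A_iB_i}\asymp\norm{B_iA_i}\asymp Y_i$ and
\[
    \norm{\by_i}\asymp Y_i,\qquad|\det(\by_i)|\asymp Y_i^{\delta},\qquad\cont(\by_i)\ll1.
\]
\end{Prop}

\begin{proof}
Since $\underline{s}$ is bounded, \ref{H2} gives the norms of $A_i$, $B_i$ and $A_iB_i$, and we have $|\det(A_iB_i)|\asymp Y_i^\delta$. By \ref{H3}, $\cont(A_iB_i)\ll1$. Now, multiplication by a fixed integer matrix $R$ with $\det(R)\neq0$ changes the norm, the determinant and the content only by bounded factors, as one sees by multiplying back by $\Adj(R)$. By \eqref{eq:prefix}, the three estimates for $A_iB_i$ therefore pass to $M_i$, and from there to $B_iA_i$ and $\by_i$.
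\end{proof}

\section{Construction of Sturmian type numbers}
\label{sec:construction}

In this section we construct the limit of the points $\by_i$ and show that, up to bounded factors, the points $U(\bw_k)$ are the best solutions of Problem $E_{\omega,X}$.

\begin{Nota}
Until the end of Section~\ref{sec:exponents}, $(\bw_k)_k$ is a regular Sturmian sequence with $\delta<\frac{\sigma}{1+\sigma}$. In particular $\delta<1$.
\end{Nota}

\begin{Prop}
\label{prop:limit}
There is a unit vector $\bu\in\RR^3$ with $\det(\bu)=0$ such that, for large $i$,
\[
    \norm{\by_i\wedge\bu}\asymp Y_i^{\delta-1}\qquad\text{and}\qquad|\psc{U(B_i)}{\bu}|\asymp Y_i^{\delta-1}/W_k.
\]
\end{Prop}

\begin{proof}
By \eqref{eq:wedge} and Proposition~\ref{prop:sizes}, the angle between the lines $\RR\by_i$ and $\RR\by_{i+1}$ is $\ll Y_i^\delta W_k/(Y_iY_{i+1})=Y_i^{\delta-2}$. These bounds decrease at least geometrically by \eqref{eq:Y}. So the lines converge to a line $\RR\bu$, with $\norm{\bu}=1$, whose angle with $\RR\by_i$ is $\ll Y_i^{\delta-2}$. For large $i$ we may thus write
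\[
    \by_i=t_i\bu+\br_i,\qquad \br_i\perp\bu,\qquad|t_i|\asymp Y_i,\qquad\norm{\br_i}=\norm{\by_i\wedge\bu}\ll Y_i^{\delta-1}.
\]
We have $\det(\bu)=\lim\det(\by_i)/\norm{\by_i}^2=0$. Expanding $\det(t_i\bu+\br_i)$ then gives $Y_i^\delta\ll Y_i\norm{\br_i}$, which completes the first estimate. For the second, \eqref{eq:wedge} gives
\[
    t_{i+1}\psc{U(B_i)}{\bu}=\pm\det(\by_i)-\psc{U(B_i)}{\br_{i+1}}.
\]
The last term is $\ll(Y_i/W_k)Y_{i+1}^{\delta-1}=Y_i^\delta W_k^{\delta-2}=o(Y_i^\delta)$. Hence $|\psc{U(B_i)}{\bu}|\asymp Y_i^\delta/Y_{i+1}=Y_i^{\delta-1}/W_k$.
\end{proof}

Put $\bz_k=U(\bw_k)$ and $\ee_k=W_k^{\delta-1}W_{k+1}^{\delta-2}$. The pair $(k+1,0)$ corresponds to the matrices $(\bw_{k+1},\bw_k)$, so for large $k$ we have
\begin{equation}
\label{eq:z}
    \norm{\bz_k}\ll W_k\qquad\text{and}\qquad|\psc{\bz_k}{\bu}|\asymp\ee_k.
\end{equation}

\begin{Prop}
\label{prop:best}
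There is $c>0$ with the following property. If $k$ is large and $\bx\in\ZZ^3$ satisfies $0<\norm{\bx}\leq cW_{k+1}$, then either $|\psc{\bx}{\bu}|>c/(W_kW_{k+1})$, or $\bx$ is proportional to $\bz_k$. In both cases $|\psc{\bx}{\bu}|\gg\ee_k$.
\end{Prop}

\begin{proof}
Let $\by=\bz_{k+1}\wedge\bz_k$ and $Y=W_kW_{k+1}$ be the terms of $(\by_i)_i$ and $(Y_i)_i$ attached to $(k+1,0)$. Since $\delta<\frac{\sigma}{1+\sigma}$, \eqref{eq:sigma} gives $Y^\delta\leq W_k$ for large $k$, that is,
\[
    Y^{\delta-1}\leq1/W_{k+1}.
\]
In particular $\ee_k=Y^{\delta-1}/W_{k+1}\leq1/Y$, so we are done if $|\psc{\bx}{\bu}|>c/Y$.

Suppose that $|\psc{\bx}{\bu}|\leq c/Y$. By \eqref{eq:scalar} and \eqref{eq:z} we have, with constants independent of $c$,
\[
    |\psc{\bx}{\by}|\ll c+cW_{k+1}Y^{\delta-1}\ll c\qquad\text{and}\qquad\norm{\bx\wedge\bz_k}\ll c\norm{\by}.
\]
Take $c$ small enough. By the first bound, the integer $\psc{\bx}{\by}$ is zero. Both $\bx$ and $\bz_k$ are then orthogonal to $\by$, so the integer point $\bx\wedge\bz_k$ is a multiple of $\by$. As $\by$ has bounded content, the second bound and \eqref{eq:content} force $\bx\wedge\bz_k=0$. Thus $\bx=t\bz_k$ with $t\neq0$. Since $t\by=\bz_{k+1}\wedge\bx$ is an integer point, \eqref{eq:content} gives $|t|\gg1$, whence $|\psc{\bx}{\bu}|\gg\ee_k$.
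\end{proof}

It follows that no non-zero integer point is orthogonal to $\bu$. As $\det(\bu)=0$, the vector $\bu$ is proportional to a point $(1,\xi,\xi^2)$ whose coordinates are linearly independent over $\QQ$.

\begin{Def}
\label{def:number}
We call $\xi$ a number \textsl{of Sturmian type}, attached to $\underline{s}$, with parameter $\delta$.
\end{Def}

\begin{Rem}
\label{rem:compare}
These are the numbers of \cite[Definition~6.2]{Po20}; compare \cite[\S3.1]{Po22}. In place of \ref{H1}, that definition requires a non-symmetric integer matrix $N$ with $\det(N)\neq0$ such that $\bw_1N$, $\bw_0\tN$ and $\bw_1\bw_0\tN$ are symmetric. In place of $\by_i$, it uses $A_iB_iN_k$, where $N_k=N$ for even $k$ and $N_k=\tN$ for odd $k$.

Given such an $N$, transposition yields $\bw_1\bw_0\tN=\bw_0\bw_1N$. So $\by_0JN=\bw_1\bw_0(N-\tN)$ is a non-zero multiple of $\bw_1\bw_0J$. This proves \ref{H1} and, since $\tN JN=\det(N)J$, shows that $\by_0$ is proportional to $\bw_1\bw_0\tN$. The two products in \eqref{eq:prefix} are exchanged each time $k$ increases. Hence $A_iB_iN_k=M_i\bw_1\bw_0\tN$, which is a fixed multiple of $\pm\by_i$.

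Conversely, assume \ref{H1}. For $j=0,1$ the matrix $\bw_j^{-1}\by_0$ is symmetric, because $\Tr(\bw_j^{-1}\by_0J)=0$. So $N=\Adj(\bw_0\bw_1)\by_0$ has transpose $\Adj(\bw_1\bw_0)\by_0\neq N$, and it is as required. The other hypotheses of \cite{Po20} amount to $\delta<\frac{\sigma}{1+\sigma}$, \ref{H3} and \ref{H2}, the last one extended to $l=s_{k+1}+1$. This extra case is the estimate for $B_iA_i$ in Proposition~\ref{prop:sizes}, taken at the pair $(k+1,0)$.
\end{Rem}

\section{Exponents of a number of Sturmian type}
\label{sec:exponents}

We keep the notation of Section~\ref{sec:construction}. The next two subsections prove the following result.

\begin{Thm}
\label{thm:exponents}
Every number $\xi$ of Sturmian type, attached to $\underline{s}$ and with parameter $\delta$, satisfies \eqref{eq:main}.
\end{Thm}

\subsection{The exponents $\omega_2$, $\homega_2$ and $\hlambda_2$}

By \eqref{eq:z} and Proposition~\ref{prop:best}, there is a constant $c'$ such that, for large $k$,
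\[
    D(c'X)\ll\ee_k\ll D(cX)\qquad(W_k\leq X\leq W_{k+1}).
\]
Since $-\log\ee_k=\alpha\big((1-\delta)q_k+(2-\delta)q_{k+1}\big)$, we deduce from \eqref{eq:sigma} that
\[
    \omega_2(\xi)=\limsup_{k\to\infty}\frac{-\log\ee_k}{\log W_k}=1-\delta+\frac{2-\delta}{\sigma},\qquad
    \homega_2(\xi)=\liminf_{k\to\infty}\frac{-\log\ee_k}{\log W_{k+1}}=(1-\delta)\sigma+2-\delta.
\]
These are the values in \eqref{eq:main}, and Jarn\'ik's identity \eqref{eq:Jarnik} gives that of $\hlambda_2(\xi)$.

\subsection{The exponent $\lambda_2$}

The points $\by_i$ show that $\lambda_2(\xi)\geq1-\delta$. For the upper bound, fix $\sigma'$ with $0<\sigma'<\sigma$. It suffices to show that every non-zero $\bx\in\ZZ^3$ for which $L=\norm{\bx\wedge\bu}$ is small enough satisfies
\begin{equation}
\label{eq:goal}
    L\gg\norm{\bx}^{-(1-\delta)}\qquad\text{or}\qquad L\gg\norm{\bx}^{-1/(1-\delta+\sigma')}.
\end{equation}
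Let $\eta>0$ be a small constant, and let $i$ be the least index with $LY_i\geq\eta$. It exists because $L>0$, and it is large when $L$ is small. Each of the two points $\bz=U(A_i)$ and $\bz=U(B_i)$ satisfies
\[
    \norm{\bz}\ll Y_{i-1}\qquad\text{and}\qquad|\psc{\bz}{\bu}|\ll Y_i^{\delta-1}/W_k.
\]
Indeed, the first bound follows from \eqref{eq:step} and Proposition~\ref{prop:sizes}, both taken at $i-1$. The second is Proposition~\ref{prop:limit} for $U(B_i)$. For $U(A_i)=\bz_k$ it follows from \eqref{eq:z}, as $\ee_k\leq Y_i^{\delta-1}/W_k$ by \eqref{eq:Y}. Since $LY_{i-1}<\eta$, inequality \eqref{eq:scalar} gives, for a suitable choice of $\eta$,
\[
    |\psc{\bz}{\bx}|\leq\frac12+\GrO\big(\norm{\bx}\,Y_i^{\delta-1}/W_k\big).
\]
Suppose that one of the two integers $\psc{\bz}{\bx}$ is non-zero. For large $i$ we have $W_k\geq W_{k+1}^{\sigma'}\geq Y_i^{\sigma'}$, so
\[
    \norm{\bx}\gg Y_i^{1-\delta}W_k\geq Y_i^{1-\delta+\sigma'}\geq(\eta/L)^{1-\delta+\sigma'}.
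\]
This is the second alternative in \eqref{eq:goal}. If both integers vanish, then $\bx=t\by_i$ by the definition of $\by_i$, and $|t|\gg1$ by \eqref{eq:content}. Then $L\norm{\bx}^{1-\delta}\asymp|t|^{2-\delta}\gg1$, which is the first alternative. Theorem~\ref{thm:exponents} is proved. \qed

\subsection{The parametric form of the theorem}
\label{sec:parametric}

In \cite[Theorem~7.3]{Po20} the result is also stated in terms of successive minima, with one additional exponent. We derive this version too, although Theorem~\ref{thm:main} does not depend on it.

For $Q\geq1$, let $\mu_1(Q)\leq\mu_2(Q)\leq\mu_3(Q)$ be the successive minima of $\ZZ^3$ for the norm $\max(\norm{\bx},Q|\psc{\bx}{\bu}|)$. Let $\underline{\psi}_j$ and $\overline{\psi}_j$ be the lower and upper limits of $\log\mu_j(Q)/\log Q$ as $Q\to\infty$. The general formulas
\[
    \big(\underline{\psi}_1,\overline{\psi}_1,\underline{\psi}_3,\overline{\psi}_3\big)
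    =\Big(\frac1{1+\omega_2(\xi)},\frac1{1+\homega_2(\xi)},\frac{\hlambda_2(\xi)}{1+\hlambda_2(\xi)},\frac{\lambda_2(\xi)}{1+\lambda_2(\xi)}\Big)
\]
(see \cite{SS09,Roy15}) turn Theorem~\ref{thm:exponents} into all the assertions of \cite[Theorem~7.3]{Po20} but the following one.

\begin{Prop}
We have $\overline{\psi}_2=1/(2+\sigma)$.
\end{Prop}

\begin{proof}
Put $T_k=W_kW_{k+1}^2$ and $\rho_k=\log W_{k+1}/\log T_k$, so that $\limsup\rho_k=1/(2+\sigma)$. By Proposition~\ref{prop:best}, $\mu_2(T_k)\geq cW_{k+1}=cT_k^{\rho_k}$ for large $k$, which gives the lower bound.

Now let $T_k\leq Q\leq T_{k+1}$. If $Q\ee_k\leq W_{k+1}$, the independent points $\bz_k$, $\bz_{k+1}$ show that $\mu_2(Q)\ll W_{k+1}\leq Q^{\rho_k}$. Otherwise, Proposition~\ref{prop:best} gives $\mu_1(Q)\gg W_{k+1}=T_{k+1}^{1-2\rho_{k+1}}\geq Q^{1-2\rho_{k+1}}$. As $\mu_1(Q)\mu_2(Q)^2\ll Q$ by Minkowski's second theorem, we get $\mu_2(Q)\ll Q^{\rho_{k+1}}$.
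\end{proof}

We do not revisit the separate bounds for $\underline{\psi}_2$ or the study of the combined graph of the minima in \cite[\S7]{Po20}.

\section{Examples of regular sequences}
\label{sec:examples}

The matrices below are those of a continued fraction whose partial numerators all equal $2^m$. For $m=0$ they are of the kind used in \cite{BL}. We check the hypotheses by positivity and by a congruence, as Roy does for his examples in \cite[\S\S4--5]{Roy07}.

\begin{Prop}
\label{prop:examples}
Let $m,n$ be integers with $0\leq m\leq n$ and $n\geq2$. The Sturmian sequence starting with
\[
    \bw_0=\begin{pmatrix}2^n+1&2^m\\ 1&0\end{pmatrix},\qquad
    \bw_1=\begin{pmatrix}2^n+3&2^m\\ 1&0\end{pmatrix}
\]
is regular, and $\dfrac{m}{n+2}\leq\delta\leq\dfrac mn$.
\end{Prop}

\begin{proof}
We have $\bw_1\bw_0-\bw_0\bw_1=\left(\begin{smallmatrix}0&2^{m+1}\\ -2&0\end{smallmatrix}\right)$, whence \ref{H1}.

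The matrices $\bw_0,\bw_1$ have non-negative entries, their first row dominates the second entrywise, and their first column dominates the second. These properties are preserved under products, and they make the top left entry the largest. Thus $\norm{M}\norm{M'}\leq\norm{MM'}\leq2\norm{M}\norm{M'}$ for any non-empty products $M,M'$ of $\bw_0$ and $\bw_1$. In particular, a product $M$ of $r$ factors satisfies
\[
    2^{nr}\leq\norm{M}\leq2^{(n+2)r}\qquad\text{and}\qquad|\det(M)|=2^{mr}.
\]
This gives \ref{H2} and the bounds for $\delta=\lim\log|\det(\bw_k)|/\log\norm{\bw_k}$.

The content of $M$ divides $2^{mr}$. If $m\geq1$, both $\bw_0$ and $\bw_1$ are congruent modulo $2$ to the idempotent matrix $\left(\begin{smallmatrix}1&0\\ 1&0\end{smallmatrix}\right)$, hence so is $M$. In all cases $\cont(M)=1$, which gives \ref{H3}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

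Let $\Delta_{\underline{s}}$ be the set of parameters of the numbers of Sturmian type attached to $\underline{s}$. Theorem~\ref{thm:exponents} gives \eqref{eq:main} for each of them. Let $0\leq\delta_0<\frac{\sigma}{1+\sigma}$. With $m=\lfloor n\delta_0\rfloor$, Proposition~\ref{prop:examples} provides elements of $\Delta_{\underline{s}}\cap[0,\delta_0]$ which tend to $\delta_0$ as $n\to\infty$. So $\Delta_{\underline{s}}$ contains $0$ and is dense in $[0,\frac{\sigma}{1+\sigma}]$.

Finally, $h(\sigma)$ is the smaller root of
\[
    f(x)=(1-x)(1-x+\sigma)-1=x^2-(2+\sigma)x+\sigma.
\]
Since $f(\frac{\sigma}{1+\sigma})=-\sigma/(1+\sigma)^2<0$, we have $h(\sigma)<\frac{\sigma}{1+\sigma}$. If $\delta\leq h(\sigma)$, then $f(\delta)\geq0$, so both bounds for $\lambda_2(\xi)$ in \eqref{eq:main} equal $1-\delta$. \qed

\end{document}
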